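\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-self-adjoint Anderson models]{Localization and Poisson statistics for non-self-adjoint Anderson models in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at large disorder, the Anderson model on $\Z^d$ with complex potential and complex hopping almost surely has a complete system of exponentially decaying root vectors. If the potential has a bounded planar density, then the eigenvalues are simple, the eigenfunction correlator decays exponentially, and the local eigenvalue statistics are those of a planar Poisson process.
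\end{abstract}

\maketitle

\section{Introduction}

An open problem in the theory of non-self-adjoint operators is whether strong disorder localizes a random Schr\"odinger operator on $\Z^d$, $d\geq 2$, when the potential is complex, and whether its eigenvalues then look locally like independent points of the plane. For real potentials both questions were answered decades ago. Fr\"ohlich and Spencer \cite{FS} proved the decay of the Green function, pure point spectrum followed in \cite{FMSS,SW}, and Aizenman and Molchanov \cite{AM} gave a proof by fractional moments. Aizenman \cite{A} then bounded the eigenfunction correlator, and Minami \cite{M} obtained Poisson statistics. For complex potentials the same picture is supported by computations in two and three dimensions \cite{HS,LOS,TME}, where planar Poisson statistics serve as a signature of the localized phase.

Rigorous work on the non-self-adjoint case, much of it prompted by Hatano and Nelson \cite{HN}, has gone in other directions. Goldsheid and Khoruzhenko \cite{GK} studied the limiting eigenvalue distribution in dimension one, and Davies \cite{D} studied the spectrum as a set (see \cite{Sh} for a recent account). Klausen and Warzel \cite{KW} used fractional moments of non-Hermitian Green functions for open quantum systems. Bounds on eigenvalue densities and gaps are available for non-Hermitian matrices all of whose entries are random \cite{BGKS,EJ}. For $d\geq2$ we know of no theorem on completeness or local statistics, outside special cases that reduce to a self-adjoint model.

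The decay of the Green function survives the loss of self-adjointness. What fails is the passage from it to eigenvectors and eigenvalues, which classically rests on the spectral theorem and on the sign of the imaginary part of the resolvent. For a non-normal operator there is no spectral measure to analyse, the projections onto eigenvectors may have large norms, and the spectrum usually has interior points.

The aim of this work is to make that passage, and thereby to answer both questions. Recall that the \emph{root space} of an operator $H$ at $\zeta$ is $\bigcup_k\ker(H-\zeta)^k$. Its non-zero elements are called \emph{root vectors}, and they are \emph{complete} if, as $\zeta$ varies, they span a dense subspace.

To state the result, let $\{e_x\}$ be the standard basis of $\ell^2(\Z^d)$, let $|x|=\max_i|x_i|$, and write $X(x,y)=\langle Xe_y,e_x\rangle$ for an operator $X$. Let $(v_x)_{x\in\Z^d}$ be independent, identically distributed, bounded complex random variables. Let $\kappa:\Z^d\to\C$ satisfy $\kappa(h)=0$ unless $|h|=1$. We consider
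\[
H=D+K,\qquad De_x=v_xe_x,\qquad K(x,y)=\kappa(x-y).
\]
Thus $H$ is a non-compact perturbation of a diagonal normal operator. For $t>0$ put
\[
M_t=\sup_{w\in\C}\E\,|v_0-w|^{-t}.
\]

\begin{theorem*}
Let $d\geq1$. Assume that there are $s\in(0,1]$ and $q=e^{-s\mu}\in(0,1)$ such that $M_s<\infty$ and
\begin{equation}\label{cond}
M_s\sum_h|\kappa(h)|^s\leq q.
\end{equation}
\begin{enumerate}
\item[(i)] Almost surely, the root spaces of $H$ are finite-dimensional and every root vector is $O(e^{-\mu|x|/10})$. There are idempotents $P_\zeta$, $\zeta\in\sigma_p(H)$, onto the root spaces, which lie in the bicommutant of $H$ and satisfy $P_\zeta P_{\zeta'}=0$ for $\zeta\neq\zeta'$. There are finite sets $F_n$ increasing to $\sigma_p(H)$ such that
\[
f=\lim_{n\to\infty}\sum_{\zeta\in F_n}P_\zeta f
\]
in norm for every exponentially decaying $f$. In particular, the root vectors are complete. The same holds for $H^*$, with the idempotents $P_\zeta^*$.
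\end{enumerate}
Assume in addition that $v_0$ has a bounded density $\rho$ with respect to area.
\begin{enumerate}
\item[(ii)] Almost surely every $P_\zeta$ has rank one. Moreover, there is $C>0$ such that
\[
\E\sum_{\zeta\in\sigma_p(H)}|P_\zeta(x,y)|^{s/2}\leq C\,q^{|x-y|/4}\qquad(x,y\in\Z^d).
\]
\item[(iii)] Let $W_L=\{|x|\leq L\}$ and $N=|W_L|$, and let $\zeta_1,\dots,\zeta_N$ be the eigenvalues of the compression of $H$ to $\ell^2(W_L)$. As $L\to\infty$, the measures $N^{-1}\E\sum_j\delta_{\zeta_j}$ converge weakly to a probability measure with a bounded density $\mathfrak n$. For every Lebesgue point $z_0$ of $\mathfrak n$, the point process
\[
\xi_L=\sum_{j=1}^N\delta_{\sqrt N(\zeta_j-z_0)}
\]
converges in distribution to the Poisson process on $\C$ of intensity $\mathfrak n(z_0)$.
\end{enumerate}
\end{theorem*}

Two comments on the hypotheses may be useful. First, $M_s<\infty$ for $s<\tau$ whenever discs of radius $r$ have probability $O(r^\tau)$, uniformly in their centres. Replacing $v_x$ by $\lambda v_x$ multiplies $M_s$ by $\lambda^{-s}$, so \eqref{cond} then holds for all large $\lambda$. Part (i) therefore covers real and purely imaginary potentials, with no symmetry of the hopping. Second, the threshold is explicit. If $K$ is the adjacency operator of $\Z^d$ and $v_0$ is uniform on a disc of radius $\lambda$, then $M_1=2/\lambda$, and all three parts hold for $\lambda>4d$.

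\begin{remark}
By (i) and (ii), almost surely $e_y=\sum_\zeta P_\zeta e_y$ with absolute convergence. Consequently
\[
\E\sup_\phi|\phi(H)(x,y)|^{s/2}\leq Cq^{|x-y|/4},
\]
where $\phi$ runs over the entire functions bounded by $1$ on $\sigma_p(H)$. This is the counterpart of dynamical localization. We do not assert that the eigenvectors form a basis of $\ell^2(\Z^d)$.
\end{remark}

We now describe the proof and its sources. The guiding idea comes from the work of Gallardo-Guti\'errez and Gonz\'alez-Do\~na \cite{GG} on trace class perturbations of diagonal operators, which develops the functional calculus of \cite{FJKP,FX}. They choose curves through the spectrum by a measure argument, and integrate along them a \emph{formal} inverse of the operator minus $z$ in order to produce spectral idempotents. We use this method, but none of the theorems of \cite{GG}.

Since $K$ is not compact, two changes are needed. The formal resolvent is obtained as a limit of finite-volume Green functions, on circles whose radii avoid an exceptional set of small measure (Section \ref{s3}). A single contour will in general enclose infinitely many eigenvalues, so we intersect the regions bounded by contours of all scales. The resulting integrals converge to idempotents of \emph{finite rank} (Section \ref{s4}). The comparison of independent regions follows multiscale analysis \cite{DK,EK}, and its combination with fractional moments has a precedent in \cite{ETV}.

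For (ii) and (iii) we prove non-normal versions of the Minami and Wegner estimates (Section \ref{s5}). The first rests on a disconjugacy inequality of Nehari's type \cite{N}, applied to the characteristic polynomial. The second is a complex form of spectral averaging \cite{SW}. With these in hand, we derive simplicity in the spirit of Klein and Molchanov \cite{KM}, and the Poisson limit by Minami's division into independent cubes \cite{M}.

\section{Preliminaries}

Multiplying $H$ by a positive constant affects neither \eqref{cond} nor the validity of the conclusions. We therefore assume throughout that
\[
(\star)\qquad |v_0|+\sum_h|\kappa(h)|\leq1 .
\]
Then $H$ and all its compressions are contractions. Area measure is written $d^2z$.

For a finite set $\Lambda\subset\Z^d$, let $1_\Lambda$ be the coordinate projection and $H_\Lambda=1_\Lambda H1_\Lambda$. The spectrum $\sigma(H_\Lambda)$, the determinant $\det(H_\Lambda-z)$ and the Green function $G_\Lambda(z)=(H_\Lambda-z)^{-1}$ refer to the space $\ell^2(\Lambda)$. We extend $G_\Lambda(z)$ and the Riesz projections of $H_\Lambda$ by zero to $\ell^2(\Z^d)$. For $A\subset\Lambda$ the resolvent identity gives
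\begin{equation}\label{geo}
1_AG_\Lambda=G_A-G_AK1_{\Lambda\setminus A}G_\Lambda,\qquad
G_\Lambda1_A=G_A-G_\Lambda1_{\Lambda\setminus A}KG_A .
\end{equation}
When $A=\Lambda\setminus\{u\}$ with $u\in\Lambda$, the Schur complement formulas read
\begin{equation}\label{schur}
\begin{split}
G_\Lambda(u,u;z)&=\frac{\det(H_A-z)}{\det(H_\Lambda-z)}=\frac1{v_u-\Sigma(z)},\\
G_\Lambda(x,y;z)&=G_A(x,y;z)+\alpha_x(z)\beta_y(z)\,G_\Lambda(u,u;z)\qquad(x,y\in\Lambda).
\end{split}
\end{equation}
Here the rational functions
\[
\Sigma=z+(KG_AK)(u,u),\qquad \alpha_x=(I-G_AK)(x,u),\qquad\beta_y=(I-KG_A)(u,y)
\]
do not depend on $v_u$, and $\alpha_u=\beta_u=1$.

The next lemma is the large-disorder estimate of \cite{AM}, in the form given in \cite{Sc}. We include the proof, which uses no symmetry.

\begin{lemma}\label{fm}
Let $\Lambda$ be finite and $z\in\C$. Almost surely $z\notin\sigma(H_\Lambda)$. For $x,y,u\in\Lambda$,
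\begin{equation}\label{fmb}
\E|G_\Lambda(x,y;z)|^s\leq M_sq^{|x-y|},\quad
\E|\alpha_x(z)|^s\leq q^{|x-u|},\quad \E|\beta_y(z)|^s\leq q^{|u-y|}.
\end{equation}
Moreover, for $r>0$,
\begin{equation}\label{weak}
\PP\big(\dist(z,\sigma(H_\Lambda))\leq r\big)\leq M_s|\Lambda|^2r^s .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\Lambda|$, with $A=\Lambda\setminus\{u\}$. The determinant $\det(H_\Lambda-z)$ is affine in $v_u$, and its leading coefficient $\det(H_A-z)$ is almost surely non-zero. Since $v_u$ has no atoms, the first assertion follows.

For $y\neq u$, the inequality $|a+b|^s\leq|a|^s+|b|^s$ and the induction hypothesis give
\[
\E|\beta_y(z)|^s\leq\sum_h|\kappa(h)|^s\,M_sq^{|u-y|-1}\leq q^{|u-y|}.
\]
The same argument applies to $\alpha_x$. By \eqref{schur}, $G_\Lambda(u,y)=\beta_y/(v_u-\Sigma)$. Integrating first in $v_u$ proves the remaining bound in \eqref{fmb}.

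On the event in \eqref{weak} we have $r^{-s}\leq\|G_\Lambda(z)\|^s\leq\sum_{x,y}|G_\Lambda(x,y;z)|^s$. Markov's inequality completes the proof.
\end{proof}

\section{Admissible radii and the formal resolvent}\label{s3}

In this section we select the contours of integration. Put
\[
L_n=2^n,\qquad\Lambda_n=\{|x|\leq L_n\},\qquad r_n=e^{-\sqrt{L_n}},\qquad\eps_n=e^{-\mu L_n/5},
\]
and abbreviate $H_n=H_{\Lambda_n}$, $G_n=G_{\Lambda_n}$ and $S_n=\sigma(H_n)$. We also need the two shells
\[
O_n=\Lambda_n\setminus\Lambda_{n-1},\qquad O_n'=\Lambda_{n+1}\setminus\Lambda_{n-1},
\]
and the family $\mathcal F_n=\{\Lambda_{n-1},\Lambda_n,\Lambda_{n+1},O_n,O_n'\}$.

\begin{proposition}\label{good}
Let $b=4/s$. Almost surely there is $n_0$ such that the following hold for all $n\geq n_0$.
\begin{enumerate}
\item[(a)] If $A\in\mathcal F_n$, $|z|\leq2$ and $\dist(z,\sigma(H_A))\geq r_{n+1}$, then
\[
|G_A(x,y;z)|\leq e^{b\sqrt{L_n}}e^{-\mu|x-y|}\qquad(x,y\in A).
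\]
\item[(b)] The spectra of $H_{O_n}$ and $H_{O_n'}$ are at distance greater than $3r_{n-1}$ from $S_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{fmb}, the random variable
\[
I_n=\sum_{A\in\mathcal F_n}\sum_{x,y\in A}q^{-|x-y|}\int_{|w|<3}|G_A(x,y;w)|^s\,d^2w
\]
has expectation $O(L_n^{2d})$. By the Borel--Cantelli lemma, almost surely $I_n\leq e^{\sqrt{L_n}}$ for large $n$. For $z$ as in (a), the function $|G_A(x,y;\cdot)|^s$ is subharmonic on the open disc of radius $r_{n+1}$ about $z$. Hence
\[
|G_A(x,y;z)|^s\leq r_{n+1}^{-2}I_n\,q^{|x-y|}\leq e^{4\sqrt{L_n}}q^{|x-y|},
\]
which is (a).

The potential on either shell is independent of $S_{n-1}$. Applying \eqref{weak} conditionally at each point of $S_{n-1}$, we see that (b) fails with probability at most
\[
2|\Lambda_{n-1}|\,M_s|\Lambda_{n+1}|^2(3r_{n-1})^s .
\]
These numbers are summable.
\end{proof}

Until the end of Section \ref{s4} we fix a realization for which Proposition \ref{good} holds. We shall enlarge $n_0$ finitely many times so that it exceeds certain deterministic constants. To begin with, we require $2r_{n_0-1}<1$, $\eps_{n_0}<1$, and $\sum_{l\geq m}\eps_l\leq2\eps_m$ for $m\geq n_0$.

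\begin{lemma}\label{compare}
Let $m\geq n_0$ and let $A\subset\Lambda$ be members of $\mathcal F_m$. Let $|z|\leq2$ be at distance at least $r_{m+1}$ from $\sigma(H_A)\cup\sigma(H_\Lambda)$. If $x\in A$ and $\dist(x,\Lambda\setminus A)\geq L_m/4$, then every entry in row $x$ or column $x$ of $G_\Lambda(z)-G_A(z)$ has modulus at most $\eps_m/(2|\Lambda_{m+1}|^2)$.
\end{lemma}

\begin{proof}
By \eqref{geo}, an entry in row $x$ equals
\[
-\sum_{u\in A,\ u'\in\Lambda\setminus A}G_A(x,u)K(u,u')G_\Lambda(u',y).
\]
Only terms with $|x-u|\geq L_m/4-1$ contribute. By Proposition \ref{good}(a) and $(\star)$, the modulus of the sum is at most
\[
|\Lambda_{m+1}|\,e^{2b\sqrt{L_m}}e^{-\mu(L_m/4-1)}.
\]
This is below the stated bound when $n_0$ is large. For columns we use the second identity in \eqref{geo}.
\end{proof}

The following notion plays the role of the decomposability set of \cite{GG}.

\begin{definition}
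A number $a\in[r_{n-1},2r_{n-1}]$ is an \emph{admissible radius at scale $n$} if
\[
\big||\zeta-\zeta'|-a\big|\geq3r_m\qquad\text{for all }\zeta\in S_{n-1},\ m\geq n,\ \zeta'\in S_m .
\]
\end{definition}

The excluded radii have measure at most $6|\Lambda_{n-1}|\sum_{m\geq n}|\Lambda_m|r_m$, which is $o(r_{n-1})$. So, for $n_0$ large, the admissible radii at each scale $n\geq n_0$ form a non-empty compact set. Let $a_n$ be its least element; this choice is measurable in the potential. Define
\[
U_n=\{z:\dist(z,S_{n-1})<a_n\},\qquad\Gamma_n=\partial U_n,\qquad U_{n,m}=\bigcap_{j=n}^mU_j .
\]
Each $\Gamma_n$ consists of arcs of the circles of radius $a_n$ centred on $S_{n-1}$. We may assume that all these circles, for all $n\geq n_0$, have total length at most $1$. By construction,
\begin{equation}\label{dist}
\dist(\Gamma_n,S_{n-1})\geq r_{n-1},\qquad\dist(\Gamma_n,S_m)\geq3r_m\quad(m\geq n).
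\end{equation}
The boundary $\partial U_{n,m}$ is contained in $\Gamma_n\cup\dots\cup\Gamma_m$, and we orient it with $U_{n,m}$ on its left.

In general these curves run through $\sigma(H)$. Nevertheless, $H-z$ has a formal inverse on them.

\begin{proposition}\label{formal}
For $j\geq n_0$, $z\in\Gamma_j$ and $y\in\Z^d$, the limit $R(z)e_y=\lim_mG_m(z)e_y$ exists in $\ell^2(\Z^d)$, uniformly in $z\in\Gamma_j$, and $(H-z)R(z)e_y=e_y$. Moreover,
\[
\|R(z)e_y-G_m(z)e_y\|\leq2\eps_m\qquad\text{if } m\geq j \text{ and } |y|\leq\tfrac34L_m .
\]
\end{proposition}

\begin{proof}
For such $m$, Lemma \ref{compare} applies to $\Lambda_m\subset\Lambda_{m+1}$ by \eqref{dist}. It gives $\|G_{m+1}(z)e_y-G_m(z)e_y\|\leq\eps_m$, which proves the convergence and the estimate. The equation follows from $(H_m-z)G_m(z)e_y=e_y$, because the contractions $H_m$ converge strongly to $H$.
\end{proof}

\section{Idempotents of finite rank: the central construction}\label{s4}

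For $m\geq n\geq n_0$, let $Q_{n,m}$ be the Riesz projection of $H_m$ associated with its eigenvalues in $U_{n,m}$. Let $\chi_{n,m}$ be the monic characteristic polynomial of $H_m$ restricted to $\ran Q_{n,m}$.

\begin{theorem}\label{idem}
For each $n\geq n_0$ the formula
\begin{equation}\label{defQ}
Q_ne_y=\lim_{m\to\infty}\frac{-1}{2\pi i}\int_{\partial U_{n,m}}R(z)e_y\,dz\qquad(y\in\Z^d)
\end{equation}
defines a bounded idempotent of finite rank, and $Q_{n,m}\to Q_n$ in norm. Moreover:
\begin{enumerate}
\item[(a)] $Q_n$ commutes with $H$, and $Q_nQ_{n'}=Q_{n'}Q_n=Q_n$ for $n\leq n'$.
\item[(b)] If $\psi$ belongs to $\ran Q_n$ or $\ran Q_n^*$, then $|\psi(x)|\leq2e^{-\mu|x|/10}\|\psi\|$ for $|x|>L_n$.
\item[(c)] $Q_nf\to f$ and $Q_n^*f\to f$ as $n\to\infty$, for every exponentially decaying $f$.
\item[(d)] Let $\chi_n$ be the monic characteristic polynomial of $H$ restricted to $\ran Q_n$. All the $\chi_{n,m}$ have the same degree as $\chi_n$, and the coefficients of $\chi_{n,m}-\chi_n$ are $O(\eps_m)$ as $m\to\infty$.
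\end{enumerate}
\end{theorem}

The proof depends on one estimate. Write $\|X\|_*=\sum_{x,y}|X(x,y)|$; this norm dominates both the operator norm and the trace norm.

\begin{lemma}\label{step}
For every polynomial $\phi$ and all $m\geq n\geq n_0$,
\[
\big\|\phi(H_{m+1})Q_{n,m+1}-\phi(H_m)Q_{n,m}\big\|_*\leq\eps_m\max_{|z|\leq2}|\phi(z)| .
\]
\end{lemma}

\begin{proof}
Let $U=U_{n,m+1}$. Since $S_m\subset U_{m+1}$, the sets $U$ and $U_{n,m}$ contain the same eigenvalues of $H_m$. By \eqref{dist}, $\partial U$ is at distance at least $r_{m+1}$ from $S_m\cup S_{m+1}$. The operator to be estimated is therefore
\begin{equation}\label{diff}
\frac{-1}{2\pi i}\int_{\partial U}\phi(z)\big(G_{m+1}(z)-G_m(z)\big)\,dz .
\end{equation}

Since $U\subset U_m$, every point of $\overline U$ lies within $2r_{m-1}$ of $S_{m-1}$. By Proposition \ref{good}(b), $\overline U$ is at distance at least $r_{m-1}$ from the spectra of $H_{O_m}$ and $H_{O_m'}$. In particular,
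\begin{equation}\label{zero}
\int_{\partial U}\phi\,G_{O_m}\,dz=\int_{\partial U}\phi\,G_{O_m'}\,dz=0 .
\end{equation}

We estimate row $x$ of \eqref{diff}, where $x\in\Lambda_{m+1}$. If $|x|\leq\frac34L_m$, we apply Lemma \ref{compare} to $\Lambda_m\subset\Lambda_{m+1}$. If $|x|>\frac34L_m$, we use \eqref{zero} to replace $G_{m+1}-G_m$ by
\[
(G_{m+1}-G_{O_m'})-(G_m-G_{O_m}).
\]
Now $\dist(x,\Lambda_{m-1})>L_m/4$, so Lemma \ref{compare} applies to $O_m'\subset\Lambda_{m+1}$. It also applies to $O_m\subset\Lambda_m$ when $x\in\Lambda_m$. When $x\notin\Lambda_m$, row $x$ of $G_m-G_{O_m}$ vanishes.

In all cases the entries of \eqref{diff} are bounded by $\eps_m|\Lambda_{m+1}|^{-2}\max_{|z|\leq2}|\phi|$. At most $|\Lambda_{m+1}|^2$ of them are non-zero, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{idem}]
By Lemma \ref{step} with $\phi=1$, the $Q_{n,m}$ converge in $\|\cdot\|_*$ to an idempotent $Q_n$, and
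\begin{equation}\label{rate}
\|Q_n-Q_{n,m}\|_*\leq2\eps_m .
\end{equation}
The traces of the $Q_{n,m}$ are integers, and consecutive ones differ by less than $1$. So all the $Q_{n,m}$ and $Q_n$ have the same finite rank. Proposition \ref{formal} shows that $Q_n$ is given by \eqref{defQ}.

(a) The operator $Q_{n,m}$ commutes with $H_m$, and $H_m\to H$ strongly. For $n\leq n'\leq m$ we have $U_{n,m}\subset U_{n',m}$, so $Q_{n,m}Q_{n',m}=Q_{n',m}Q_{n,m}=Q_{n,m}$. Now let $m\to\infty$.

(b) Choose $m\geq n$ with $L_m<|x|\leq L_{m+1}$. Row $x$ of $Q_{n,m}$ vanishes. If $\psi=Q_n\psi$, then \eqref{rate} gives
\[
|\psi(x)|\leq2\eps_m\|\psi\|\leq2e^{-\mu|x|/10}\|\psi\|.
\]
The argument for the adjoint is the same.

(c) Since $U_n$ contains all of $S_{n-1}$,
\[
Q_{n,n}-1_{\Lambda_{n-1}}=\frac{-1}{2\pi i}\int_{\Gamma_n}\big(G_n(z)-G_{n-1}(z)\big)\,dz .
\]
Lemma \ref{compare} for $\Lambda_{n-1}\subset\Lambda_n$, together with \eqref{rate}, yields
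\[
\|Q_ne_y-e_y\|\leq3\eps_n,\qquad\|Q_n^*e_y-e_y\|\leq3\eps_n\qquad(|y|\leq L_n/4).
\]
Also, Proposition \ref{good}(a) and \eqref{rate} give $\|Q_n\|\leq|\Lambda_n|e^{b\sqrt{L_n}}+2\eps_n$. Write $f=f'+f''$, where $f'$ is the restriction of $f$ to $\{|y|\leq L_n/4\}$. Then
\[
\|Q_nf-f\|\leq3\eps_n\|f\|_{\ell^1}+(1+\|Q_n\|)\|f''\| .
\]
This tends to zero, since $\|f''\|$ is exponentially small in $L_n$. The same bound holds for $Q_n^*$.

(d) For each $j$, the operators $H_m^jQ_{n,m}$ converge strongly to $H^jQ_n$. By Lemma \ref{step} they converge in $\|\cdot\|_*$, with error $O(\eps_m)$. Taking traces, the power sums of the zeros of $\chi_{n,m}$ converge to those of $\chi_n$ with error $O(\eps_m)$. Newton's identities give (d).
\end{proof}

\section{Counting eigenvalues in finite volume}\label{s5}

We turn to the two estimates needed for (ii) and (iii). The first bounds the probability of two nearby eigenvalues. It relies on the following elementary inequality, a version of Nehari's criterion \cite{N}.

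\begin{lemma}\label{nehari}
If a non-zero polynomial $p$ has at least two zeros, counted with multiplicity, in a closed disc $B$ of radius $r$, then
\[
\int_{\partial B}\Big|\frac{p''}{p}\Big|\,|dz|\geq\frac1r .
\]
\end{lemma}

\begin{proof}
Let $\delta=\int_{\partial B}|p''|\,|dz|$, which is positive. Two points $z,w\in\partial B$ are joined by an arc carrying at most half of this integral, so $|p'(z)-p'(w)|\leq\delta/2$. By the maximum principle in each variable, this holds for all $z,w\in B$.

The average of $p'$ over the segment joining the two zeros vanishes; for a double zero, $p'$ vanishes at that point. Hence $|p'|\leq\delta/2$ on $B$, and so $|p|\leq r\delta$ on $B$. It follows that $\delta\leq r\delta\int_{\partial B}|p''/p|\,|dz|$.
\end{proof}

\begin{proposition}\label{minami}
Suppose that $M_t<\infty$ for some $t\geq1$. For every finite $\Lambda$ and every closed disc $B$ of radius $r$,
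\[
\PP(H_\Lambda\text{ has at least two eigenvalues in }B)\leq M_t^2\big(2\pi|\Lambda|^2r^2\big)^t,
\]
where eigenvalues are counted with algebraic multiplicity.
\end{proposition}

\begin{proof}
Let $p(z)=\det(H_\Lambda-z)$. Differentiating twice and using \eqref{schur}, we get
\[
\frac{p''(z)}{p(z)}=\sum_{x\neq y}\frac{\det(H_{\Lambda\setminus\{x,y\}}-z)}{\det(H_\Lambda-z)}
=\sum_{x\neq y}G_\Lambda(x,x;z)\,G_{\Lambda\setminus\{x\}}(y,y;z).
\]
Integrating first in $v_x$ and then in $v_y$ shows that each term has $t$-th absolute moment at most $M_t^2$. By Minkowski's inequality, $\int_{\partial B}|p''/p|\,|dz|$ has $L^t(\PP)$ norm at most $2\pi r|\Lambda|^2M_t^{2/t}$. Now apply Lemma \ref{nehari} and Markov's inequality.
\end{proof}

For the rest of this section $v_0$ has a bounded density $\rho$, so that $M_{3/2}<\infty$. For $0<r\leq1$, there are $O(r^{-2})$ discs of radius $2r$ such that any two points of the closed unit disc at distance at most $r$ lie in one of them. Proposition \ref{minami} with $t=3/2$ gives
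\begin{equation}\label{gap}
\PP(H_\Lambda\text{ has two eigenvalues at distance at most }r)\leq C|\Lambda|^3r .
\end{equation}
In particular, the eigenvalues of $H_\Lambda$ are almost surely simple. Let $P^\Lambda_\zeta$ be their Riesz projections, and put $p_\zeta(x)=P_\zeta^\Lambda(x,x)$. Then
\begin{equation}\label{res}
G_\Lambda(z)=\sum_{\zeta\in\sigma(H_\Lambda)}\frac{P_\zeta^\Lambda}{\zeta-z},\qquad\sum_{x\in\Lambda}p_\zeta(x)=1 .
\end{equation}
The numbers $p_\zeta(x)$ are complex and have no a priori bound. The second estimate controls them on average.

\begin{proposition}\label{wegner}
There is a constant $C$ such that, for every finite $\Lambda$, all $x,y\in\Lambda$ and every Borel function $f$,
\begin{align}
\E\sum_{\zeta\in\sigma(H_\Lambda)}|f(\zeta)\,p_\zeta(x)|&\leq C\|f\|_{L^1(\C)},\label{weg}\\
\E\sum_{\zeta\in\sigma(H_\Lambda)}|P_\zeta^\Lambda(x,y)|^{s/2}&\leq Cq^{|x-y|/4}.\label{corr}
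\end{align}
\end{proposition}

\begin{proof}
Put $\theta=s/2$. We first show that, for every $u\in\Lambda$ and every Borel set $B$,
\begin{equation}\label{master}
\E\sum_{\zeta\in\sigma(H_\Lambda)\cap B}|p_\zeta(u)|^{2-\theta}|P_\zeta^\Lambda(x,y)|^\theta
\leq\|\rho\|_\infty\area(B)\,q^{(|x-u|+|u-y|)/2}.
\end{equation}
Fix all the variables except $v_u$, and use the notation of \eqref{schur}. The rational function $\Sigma$ is not constant, since $\Sigma(z)-z\to0$ at infinity. By \eqref{schur} and \eqref{res}, the eigenvalues with $p_\zeta(u)\neq0$ are exactly the roots of $\Sigma(\zeta)=v_u$. For all but finitely many values of $v_u$, these roots are simple and lie outside $\sigma(H_{\Lambda\setminus\{u\}})$. Comparing residues, we find
\[
p_\zeta(u)=\frac1{\Sigma'(\zeta)},\qquad P_\zeta^\Lambda(x,y)=\alpha_x(\zeta)\beta_y(\zeta)\,p_\zeta(u).
\]
The map $\Sigma$ has Jacobian $|\Sigma'|^2$. By the area formula, the expectation in $v_u$ of the sum in \eqref{master} equals
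\[
\int_\C\rho(v)\sum_{\zeta\in B,\ \Sigma(\zeta)=v}\frac{|\alpha_x(\zeta)\beta_y(\zeta)|^\theta}{|\Sigma'(\zeta)|^2}\,d^2v
=\int_B\rho(\Sigma(z))\,|\alpha_x(z)\beta_y(z)|^\theta\,d^2z .
\]
Averaging over the other variables, and using the Cauchy--Schwarz inequality and \eqref{fmb}, we obtain \eqref{master}.

Now take $y=x$ in \eqref{master}, and consider also the inequality with $x$ and $u$ interchanged. The geometric mean of the two summands is $|p_\zeta(x)p_\zeta(u)|$. Hence, by Cauchy--Schwarz,
\[
\E\sum_{\zeta\in\sigma(H_\Lambda)\cap B}|p_\zeta(x)p_\zeta(u)|\leq\|\rho\|_\infty\area(B)\,q^{|x-u|}.
\]
We sum over $u$ and use $\sum_u|p_\zeta(u)|\geq1$. This proves \eqref{weg} for indicator functions, and so for all $f$.

Finally, let $c_d=\sum_{h\in\Z^d}(1+|h|)^{-d-1}$. By \eqref{res}, for each $\zeta$ there is $u$ with $c_d(1+|u-x|)^{d+1}|p_\zeta(u)|\geq1$. Therefore
\[
|P_\zeta^\Lambda(x,y)|^\theta\leq c_d^2\sum_{u\in\Lambda}(1+|u-x|)^{2d+2}\,|p_\zeta(u)|^{2-\theta}|P_\zeta^\Lambda(x,y)|^\theta .
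\]
We apply \eqref{master} with $B$ the closed unit disc. Since
\[
q^{(|x-u|+|u-y|)/2}\leq q^{|x-y|/4}q^{|x-u|/4},
\]
summation over $u$ gives \eqref{corr}.
\end{proof}

\section{Proof of the Main Theorem}

We first prove the two assertions about the operator on the whole lattice.

\begin{proof}[Proof of (i)]
Fix a realization as in Section \ref{s3}. Put $E_{n_0}=Q_{n_0}$ and $E_n=Q_n-Q_{n-1}$ for $n>n_0$. By Theorem \ref{idem}(a), these are finite-rank idempotents that commute with $H$ and annihilate one another. Let $Z_n$ be the spectrum of $H$ restricted to $\ran E_n$.

We claim that the sets $Z_n$ are pairwise disjoint. Let $\zeta\in Z_n$. By Theorem \ref{idem}(d), $\zeta$ is a limit, as $m\to\infty$, of points of $U_{n,m}$. So $\zeta\in\overline{U_j}$ for every $j\geq n$. From $\zeta\in\overline{U_{j+1}}$ we get $\dist(\zeta,S_j)\leq2r_j$, and then \eqref{dist} shows that $\zeta\notin\Gamma_j$. Thus $\zeta\in U_j$ for every $j\geq n$.

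If $n>n_0$, then $\zeta$ is a zero of $\chi_n/\chi_{n-1}$. It is therefore a limit of zeros of $\chi_{n,m}/\chi_{n-1,m}$, and these lie outside the open set $U_{n-1}$. Hence $\zeta\notin U_{n-1}$. So $\zeta$ determines $n$, which proves the claim.

For $\zeta\in Z_n$, let $P_\zeta$ be $E_n$ followed by the Riesz projection at $\zeta$ of $H|_{\ran E_n}$. Put $P_\zeta=0$ if $\zeta$ belongs to no $Z_n$, and let $F_n=Z_{n_0}\cup\dots\cup Z_n$. The $P_\zeta$ commute with $H$ and annihilate one another, and
\[
Q_n=\sum_{\zeta\in F_n}P_\zeta .
\]
The expansions for $H$ and $H^*$ now follow from Theorem \ref{idem}(c).

Suppose that $(H-\zeta)^kf=0$ for some $f\in\ell^2(\Z^d)$. Then $P_{\zeta'}f=0$ for $\zeta'\neq\zeta$, so $g=f-P_\zeta f$ satisfies $Q_ng=0$ for all $n$. Consequently
\[
g(y)=\lim_n\langle g,Q_n^*e_y\rangle=0\qquad(y\in\Z^d).
\]
Thus the root space of $H$ at $\zeta$ is $\ran P_\zeta$, and $\sigma_p(H)=\bigcup_nF_n$. In the same way, the root space of $H^*$ at $\overline\zeta$ is $\ran P_\zeta^*$. Theorem \ref{idem}(b) gives the decay of all root vectors. Finally, every operator commuting with $H$ preserves both $\ran P_\zeta$ and $\ker P_\zeta=(\ran P_\zeta^*)^\perp$, so it commutes with $P_\zeta$.
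\end{proof}

\begin{proof}[Proof of (ii)]
By \eqref{gap} and the Borel--Cantelli lemma, almost surely the eigenvalues of $H_m$ are simple and $r_m$-separated for all large $m$. Fix $n$, and let $k$ be the rank of $Q_n$. For large $m$, the discriminant of $\chi_{n,m}$ has modulus at least $r_m^{k(k-1)}$. By Theorem \ref{idem}(d), it differs from the discriminant of $\chi_n$ by $O(\eps_m)$. Since $\eps_m=o\big(r_m^{k(k-1)}\big)$, the discriminant of $\chi_n$ is not zero. Hence $P_\zeta$ has rank one for every $\zeta\in\sigma_p(H)$.

The zeros of $\chi_{n,m}$ converge to the distinct zeros of $\chi_n$, and so the corresponding Lagrange interpolation polynomials converge. Evaluating them at $H_m$ and multiplying by $Q_{n,m}$, we see that each $P_\zeta$, $\zeta\in F_n$, is the strong limit of projections $P^{\Lambda_m}_{\zeta_m}$ with $\zeta_m\to\zeta$. As $n$ is arbitrary,
\[
\sum_{\zeta\in\sigma_p(H)}|P_\zeta(x,y)|^{s/2}\leq\liminf_{m\to\infty}\sum_{\zeta\in S_m}|P_\zeta^{\Lambda_m}(x,y)|^{s/2}.
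\]
Fatou's lemma and \eqref{corr} complete the proof.
\end{proof}

\subsection{The local statistics}

We keep the assumption that $v_0$ has a bounded density. For $f\in C_c^\infty(\C)$ and $x\in\Lambda$, define
\[
X_{\Lambda,x}(f)=\sum_{\zeta\in\sigma(H_\Lambda)}f(\zeta)p_\zeta(x)
=\frac1\pi\int_\C\bar\partial f(z)\,G_\Lambda(x,x;z)\,d^2z .
\]
The second equality follows from \eqref{res} and the Cauchy--Pompeiu formula. By \eqref{res} and \eqref{weg},
\begin{equation}\label{X}
\sum_{x\in\Lambda}X_{\Lambda,x}(f)=\sum_{\zeta\in\sigma(H_\Lambda)}f(\zeta),\qquad
\E|X_{\Lambda,x}(f)|\leq C\|f\|_{L^1}.
\end{equation}

\begin{lemma}\label{local}
There are $C,c>0$ such that, if the finite sets $\Lambda$ and $\Lambda'$ both contain the cube $A=\{u:|u-x|\leq k\}$, then
\[
\E|X_{\Lambda,x}(f)-X_{\Lambda',x}(f)|\leq Ce^{-ck}\|\bar\partial f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $\Lambda'=A$. Put $\Delta=G_\Lambda(x,x;z)-G_A(x,x;z)$. By \eqref{geo}, \eqref{fmb} and Cauchy--Schwarz,
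\[
\E|\Delta|^{s/2}\leq C(2k+1)^dq^k .
\]
By \eqref{schur}, $\E|\Delta|^{3/2}\leq2^{3/2}M_{3/2}$. Since $s/2<1<3/2$, H\"older's inequality gives $\E|\Delta|\leq Ce^{-ck}$, uniformly in $z$. It remains to integrate against $|\bar\partial f|$.
\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma \ref{local}, the limit $\nu(f)=\lim_L\E X_{W_L,0}(f)$ exists. By translation invariance,
\begin{equation}\label{nu}
|\E X_{\Lambda,x}(f)-\nu(f)|\leq Ce^{-ck}\|\bar\partial f\|_{L^1}
\end{equation}
whenever $\Lambda$ contains the cube of radius $k$ about $x$. By \eqref{X}, $|\nu(f)|\leq C\|f\|_{L^1}$, so $\nu(f)=\int f\,\mathfrak n\,d^2z$ for a bounded function $\mathfrak n$. Averaging over $x\in W_L$ and using \eqref{X} and \eqref{nu}, we get $N^{-1}\E\sum_jf(\zeta_j)\to\nu(f)$. All eigenvalues lie in the closed unit disc, so the convergence is weak and $\mathfrak n$ is a probability density.

Let $z_0$ be a Lebesgue point of $\mathfrak n$, and put $f_L(z)=f(\sqrt N(z-z_0))$. Then
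\[
\|f_L\|_{L^1}=\frac{\|f\|_{L^1}}N,\qquad\|\bar\partial f_L\|_{L^1}=\frac{\|\bar\partial f\|_{L^1}}{\sqrt N},\qquad
N\nu(f_L)\to\mathfrak n(z_0)\int f\,d^2z .
\]
Let $k=\lfloor(\log L)^2\rfloor$ and $\ell=k^2$. Choose $J=\lfloor(2L+1)/\ell\rfloor^d$ disjoint cubes $Y_1,\dots,Y_J$ in $W_L$, each with $\ell$ sites per side. Let $\eta_j$ be the eigenvalue process of $H_{Y_j}$, rescaled by $\zeta\mapsto\sqrt N(\zeta-z_0)$. These processes are independent and identically distributed.

Call $x\in W_L$ \emph{inner} if the cube of radius $k$ about $x$ lies in some $Y_j$. Only $o(N)$ sites are not inner. Using Lemma \ref{local} at the inner sites and \eqref{X} at the others, we obtain
\begin{equation}\label{approx}
\E\Big|\xi_L(f)-\sum_{j=1}^J\eta_j(f)\Big|\leq CNe^{-ck}\|\bar\partial f_L\|_{L^1}+o(N)\|f_L\|_{L^1}\longrightarrow0 .
\end{equation}
The same division of the sites, with \eqref{nu} in place of Lemma \ref{local}, gives
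\begin{equation}\label{mean}
J\,\E\eta_1(f)=N\nu(f_L)+o(1)\longrightarrow\mathfrak n(z_0)\int f\,d^2z .
\end{equation}

Now let $f\geq0$ and put $g=1-e^{-f}$, which also belongs to $C_c^\infty(\C)$. The quantities $1-e^{-\eta_1(f)}$ and $\eta_1(g)$ lie in $[0,\ell^d]$. They coincide unless $\eta_1$ has at least two points in the support of $f$. By Proposition \ref{minami} with $t=3/2$,
\[
J\,\big|\E\big(1-e^{-\eta_1(f)}\big)-\E\eta_1(g)\big|\leq CJ\ell^d\Big(\frac{\ell^{2d}}N\Big)^{3/2}\leq\frac{C\ell^{3d}}{\sqrt N}\longrightarrow0 .
\]
Combining this with \eqref{approx}, with \eqref{mean} applied to $g$, and with independence, we conclude that
\[
\E e^{-\xi_L(f)}=\big(\E e^{-\eta_1(f)}\big)^J+o(1)\longrightarrow\exp\Big(-\mathfrak n(z_0)\int(1-e^{-f})\,d^2z\Big).
\]
By \eqref{weg}, $\E\,\xi_L(|f|)\leq C\|f\|_{L^1}$ uniformly in $L$. The limit therefore extends to all non-negative continuous $f$ of compact support. It is the Laplace functional of the Poisson process of intensity $\mathfrak n(z_0)$, and convergence of Laplace functionals implies convergence in distribution \cite[Chapter 16]{Ka}.
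\end{proof}

\section*{An open question}

Part (i) allows potentials carried by a line, whereas our proofs of (ii) and (iii) use a planar density. The most natural case left undecided is that of random gain and loss.

\begin{question}
Let $K$ be the adjacency operator of $\Z^d$, $d\geq2$, and let $v_x=i\lambda w_x$ with $w_x$ uniform on $[-1,1]$. For large $\lambda$, are the eigenvalues of $H$ almost surely algebraically simple? What are their local statistics?
\end{question}

\end{document}
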